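# A short proof of homogenization for a singular random one-dimensional PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Iftimie, Pardoux and Piatnitski on a one-dimensional parabolic equation with a random oscillating diffusion coefficient and a large random potential. The solution is shown to be a continuous function, not depending on the scale, of two primitives of the coefficients. Its convergence in law as a random field then follows from the continuous mapping theorem.

**Résumé.** Nous donnons une preuve courte du théorème d'Iftimie, Pardoux et Piatnitski sur une équation parabolique en dimension un, à coefficients aléatoires oscillants et à grand potentiel. La solution est une fonction continue, indépendante de l'échelle, de deux primitives des coefficients. Sa convergence en loi en découle.

## 1. Introduction

This note concerns the behaviour for small $\varepsilon$ of the Cauchy problem

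$$
\frac{\partial u^\varepsilon}{\partial t}=\frac12\frac{\partial}{\partial x}\Big(a\Big(\frac x\varepsilon\Big)\frac{\partial u^\varepsilon}{\partial x}\Big)+\frac1{\sqrt\varepsilon}\,c\Big(\frac x\varepsilon\Big)u^\varepsilon,\qquad u^\varepsilon(0,\cdot)=g, \tag{1.1}
$$

on $\mathbb R_+\times\mathbb R$, with stationary mixing coefficients and a potential $c$ of mean zero. Iftimie, Pardoux and Piatnitski [8, Theorem 2.2] proved that $u^\varepsilon$ converges in law in $C(\mathbb R_+\times\mathbb R)$. The limit is given by a Feynman–Kac formula whose exponent is the integral of Brownian local time against a spatial white noise.

The case of constant $a$ is due to Pardoux and Piatnitski [10]. In [11], again for constant $a$, they allowed time-dependent potentials. There they obtained convergence at a fixed point $(t,x)$ from the continuity of the exponent with respect to the primitive of the potential. That argument is the closest to ours. Other regimes are treated in [6, 7] and surveyed in [1].

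When $a$ oscillates, the diffusion in the Feynman–Kac formula depends on $\varepsilon$ and on the medium. To our knowledge, the proof in [8] is the only one available in this case. It uses Aronson's estimate, the Itô–Fukushima decomposition, and limit theorems for the diffusion and for martingales attached to it. The dependence on the medium is handled by a finite partition of the set of environments, and tightness is proved separately by a coupling. The proof below needs none of these steps.

Here is the idea. A one-dimensional diffusion can be written as $p(B_\tau)$, where $B$ is a Brownian motion, $p$ is an inverse scale function and $\tau$ is a random time. For an operator in divergence form, the clock and the Feynman–Kac exponent are two values of a single linear functional,

$$
J_s(f)=\int_0^s f'(B_r)\,dr .
$$

Indeed, $\tau$ solves $J_\tau(p)=t$, and the exponent is $J_\tau(V\circ p)$, where $V$ is a primitive of the potential. By Itô's formula, $J(f)$ depends continuously on $f$, with no control on $f'$. This one fact homogenizes $a$ and passes to the limit in the potential. It also allows $(t,x)$ to vary together with the coefficients, so that no tightness argument for $u^\varepsilon$ is required.

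Several ingredients are borrowed. Proving convergence of diffusions by building them from one Brownian motion is Stone's method [13]. The extension of $J$ to nonsmooth $f$ is the quadratic covariation $[f(B),B]$, see [3, 4]. The martingale approximation in Section 3 is Gordin's [5], and invariance principles in the weighted norm used there go back to Müller [9]. The dyadic bound (3.3), Lemma 4.3 and the smoothing in Section 6 are condensed forms of arguments in [8, Lemma 4.1, Proposition 4.4, Lemma 3.12]. We prove them here, and no result of [8, 10, 11] is assumed. Our contribution is the reduction of the whole theorem to the continuity of $J$.

Section 2 contains the hypotheses and the statement. Section 3 treats the coefficients, and Section 4 proves the continuity theorem. The convergence of $u^\varepsilon$ is deduced in Section 5, and the limit is expressed through local time in Section 6.

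## 2. Set up and statement of the theorem

The hypotheses are those of [8].

**(A.1)** $g\in L^2(\mathbb R)\cap C_b(\mathbb R)$.

**(A.2)** $a$ and $c$ are measurable stationary random fields on $(\Sigma,\mathcal A,P)$. With $E$ the expectation under $P$, there are constants $\lambda,\Lambda,c_\infty$ such that

$$
0<\lambda\le a(x)\le\Lambda,\qquad |c(x)|\le c_\infty\quad\text{a.s.},\qquad Ec(0)=0,\qquad \int_{\mathbb R}|E[c(0)c(x)]|\,dx<\infty .
$$

**(A.3)** Let $\mathcal F_x$ and $\mathcal F^x$ be the completed $\sigma$-algebras generated by $(a(y),c(y))$ for $y\le x$ and for $y\ge x$ respectively. The mixing coefficient

$$
\phi(h)=\sup\big\{|P(A'\mid A)-P(A')|:\ x\in\mathbb R,\ A\in\mathcal F_x,\ P(A)>0,\ A'\in\mathcal F^{x+h}\big\}
$$

satisfies $\int_0^\infty\phi^{1/2}(h)\,dh<\infty$.

Fix $0<\varepsilon\le1$ and a realization of the medium. The right-hand side of (1.1) defines a self-adjoint operator $\mathcal H_\varepsilon$ on $L^2(\mathbb R)$, bounded above by $c_\infty/\sqrt\varepsilon$, with domain

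$$
\{f\in H^1(\mathbb R):\ a(\cdot/\varepsilon)f'\in H^1(\mathbb R)\}.
$$

The solution of (1.1) is $u^\varepsilon(t,\cdot)=e^{t\mathcal H_\varepsilon}g$. Put

$$
\tilde a=\big(E[1/a(0)]\big)^{-1},\qquad \bar c^{\,2}=\int_{\mathbb R}E[c(0)c(x)]\,dx .
$$

Let $W$ be a two-sided standard Wiener process on $(\Sigma,\mathcal A,P)$, enlarged if necessary. Let $B$ be a standard Brownian motion on a second space $(\Omega,\mathcal F,\mathbb P)$, with expectation $\mathbb E$. Then $X_t=\tilde aB_{t/\tilde a}$ is a Brownian motion with variance $\tilde at$. Its semimartingale local time $L_t^y$ satisfies

$$
\int_0^t\psi(X_s)\,ds=\frac1{\tilde a}\int_{\mathbb R}\psi(y)L_t^y\,dy \tag{2.1}
$$

for locally bounded Borel $\psi$, as in [8, (6.5)].

**Theorem 2.1 (Iftimie, Pardoux, Piatnitski).** *Assume (A.1)–(A.3), and set*

$$
u(t,x)=\mathbb E\Big[g(x+X_t)\exp\Big(\frac{\bar c}{\tilde a}\int_{\mathbb R}L_t^{y-x}\,W(dy)\Big)\Big].
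$$

*The fields $u^\varepsilon$ and $u$ have continuous versions. As $\varepsilon\to0$, $u^\varepsilon\Rightarrow u$ in $C(\mathbb R_+\times\mathbb R)$, with the topology of locally uniform convergence.*

Besides Birkhoff's theorem and basic facts on martingales and weak convergence, we use two textbook results.

**(I) Itô's formula** holds for $F(B)$ when $F\in C^1(\mathbb R)$ and $F'$ is locally Lipschitz, with $F''$ the almost everywhere derivative [12, Chapter VI, (1.5) and (1.6)].

**(II) The Billingsley–Ibragimov invariance principle** [2, Theorem 23.1]. Let $(d_n)$ be a stationary ergodic sequence of martingale differences with $Ed_1^2=\sigma^2<\infty$. Let $(N_r)_{r\ge0}$ be the linear interpolation of $N_n=d_1+\dots+d_n$. Then $\sqrt\varepsilon\,N_{\cdot/\varepsilon}\Rightarrow\sigma W$ in $C([0,R])$ for every $R>0$. (The case $\sigma=0$ is trivial.)

## 3. Weak convergence of the coefficients

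The medium will enter only through the primitives

$$
k_\varepsilon(x)=\int_0^x\frac{dy}{a(y/\varepsilon)},\qquad V_\varepsilon(x)=\frac1{\sqrt\varepsilon}\int_0^xc\Big(\frac y\varepsilon\Big)\,dy .
$$

We also write $k_0(x)=x/\tilde a$ and $V_0=\bar cW$.

Let $\mathcal K$ be the set of functions $k:\mathbb R\to\mathbb R$ with $k(0)=0$ and all difference quotients in $[1/\Lambda,1/\lambda]$, with the topology of locally uniform convergence. Let $\mathcal V$ be the Banach space

$$
\mathcal V=\Big\{V\in C(\mathbb R):\ \lim_{|x|\to\infty}\frac{V(x)}{x}=0\Big\},\qquad \|V\|=\sup_x\frac{|V(x)|}{1+|x|}.
$$

Both spaces are separable and metrizable, and their Borel $\sigma$-algebras are generated by the evaluations.

**Proposition 3.1.** *Almost surely $(k_\varepsilon,V_\varepsilon)\in\mathcal K\times\mathcal V$, and $(k_\varepsilon,V_\varepsilon)\Rightarrow(k_0,V_0)$ in this space as $\varepsilon\to0$.*

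We start on bounded intervals. In this section, $C$ denotes constants independent of $\varepsilon\in[0,1]$ and $R\ge1$.

**Lemma 3.2.** *For every $R\ge1$, $V_\varepsilon\Rightarrow V_0$ in $C([-R,R])$, and*

$$
E\sup_{|x|\le R}V_\varepsilon(x)^2\le CR,\qquad 0\le\varepsilon\le1. \tag{3.1}
$$

**Proof.** The sequence $\zeta_n=\int_{n-1}^nc(y)\,dy$, $n\in\mathbb Z$, is bounded, centered and stationary. It is mixing, hence ergodic. Let $\mathcal G_n=\sigma(\zeta_j,\ j\le n)\subset\mathcal F_n$. For $j\ge2$, the definition of $\phi$ gives $|E(\zeta_{n+j}\mid A)|\le2c_\infty\phi(j-1)$ for every $A\in\mathcal G_n$ of positive probability. The same bound therefore holds for $|E(\zeta_{n+j}\mid\mathcal G_n)|$. Since $\phi$ is nonincreasing and at most $1$, (A.3) implies $\sum_{j\ge1}\phi(j)<\infty$. Thus

$$
\eta_n=\sum_{j\ge1}E(\zeta_{n+j}\mid\mathcal G_n),\qquad d_n=\zeta_n+\eta_n-\eta_{n-1}
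$$

are uniformly bounded, and $E(d_n\mid\mathcal G_{n-1})=0$. The sequence $(d_n)$ is stationary and ergodic, because $d_n$ is a fixed function of $(\zeta_n,\zeta_{n-1},\dots)$. With $N$ as in (II), telescoping yields

$$
\sup_{x\ge0}\big|V_\varepsilon(x)-\sqrt\varepsilon\,N_{x/\varepsilon}\big|\le C\sqrt\varepsilon . \tag{3.2}
$$

We have $EN_n^2=nEd_1^2$, while

$$
EV_\varepsilon(1)^2=\int_{\mathbb R}(1-\varepsilon|y|)^+E[c(0)c(y)]\,dy\longrightarrow\bar c^{\,2}.
$$

Taking $x=1$ and $\varepsilon=1/n\to0$ in (3.2), we get $Ed_1^2=\bar c^{\,2}$.

By (3.2), the convergence on $[0,2R]$ follows from (II), and the bound on $[0,2R]$ follows from Doob's inequality. Both carry over to $[-R,R]$, since $V_\varepsilon$ has the law of $V_\varepsilon(R+\cdot)-V_\varepsilon(R)$. For $\varepsilon=0$, (3.1) is Doob's inequality for $W$. $\square$

**Proof of Proposition 3.1.** Summing (3.1) over dyadic scales gives

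$$
E\sup_{|x|\ge R}\frac{V_\varepsilon(x)^2}{x^2}\le\sum_{j\ge0}\frac{C\,2^{j+1}R}{(2^jR)^2}=\frac{4C}R,\qquad 0\le\varepsilon\le1. \tag{3.3}
$$

In particular, $V_\varepsilon\in\mathcal V$ a.s. The formula $\pi_RV(x)=V((x\wedge R)\vee(-R))$ defines a continuous map from $C([-R,R])$ to $\mathcal V$, and for $V\in\mathcal V$,

$$
\|V-\pi_RV\|\le2\sup_{|x|\ge R}|V(x)|/|x| .
$$

Hence, for $\Psi$ bounded and $1$-Lipschitz on $\mathcal V$,

$$
|E\Psi(V_\varepsilon)-E\Psi(V_0)|\le|E\Psi(\pi_RV_\varepsilon)-E\Psi(\pi_RV_0)|+CR^{-1/2}.
$$

Let $\varepsilon\to0$, using Lemma 3.2, and then let $R\to\infty$. This proves $V_\varepsilon\Rightarrow V_0$ in $\mathcal V$.

By mixing and Birkhoff's theorem, $r^{-1}\int_0^r dy/a(y)\to1/\tilde a$ a.s. as $|r|\to\infty$. So almost surely $k_\varepsilon\to k_0$ pointwise, and hence in $\mathcal K$, the functions being uniformly Lipschitz. As $k_0$ is deterministic, the pair converges in law. $\square$

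## 4. Continuity of the Feynman–Kac functional

In this section the only source of randomness is $B$. For $f\in C(\mathbb R)$, define the continuous process

$$
J_s(f)=2\int_0^{B_s}f(z)\,dz-2\int_0^sf(B_r)\,dB_r . \tag{4.1}
$$

It is linear in $f$. By (I),

$$
J_s(f)=\int_0^sf'(B_r)\,dr\qquad\text{if $f$ is locally Lipschitz.} \tag{4.2}
$$

Given $(k,V)\in\mathcal K\times\mathcal V$ and $(t,x)\in\mathbb R_+\times\mathbb R$, define a function $p$ and a time $\tau$ by

$$
p(z)=k^{-1}(k(x)+z),\qquad J_\tau(p)=t . \tag{4.3}
$$

The difference quotients of $p$ lie in $[\lambda,\Lambda]$. By (4.2), so do those of $s\mapsto J_s(p)$. Hence $\tau$ is a well-defined stopping time, and $\tau\le t/\lambda$. Set

$$
U(k,V)(t,x)=\mathbb E\big[g(p(B_\tau))\exp J_\tau(V\circ p)\big]. \tag{4.4}
$$

**Theorem 4.1.** *Formula (4.4) defines a continuous map $U:\mathcal K\times\mathcal V\to C(\mathbb R_+\times\mathbb R)$.*

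The proof rests on two properties of $J$. Fix $T>0$ and write $B^*=\sup_{s\le T}|B_s|$.

**Lemma 4.2.** *If $f_n\in C(\mathbb R)$ and $f_n\to0$ locally uniformly, then $\sup_{s\le T}|J_s(f_n)|\to0$ in probability.*

**Proof.** Almost surely $m_n=\sup_{|z|\le B^*}|f_n(z)|\to0$. The first integral in (4.1) is bounded by $B^*m_n$. The second is a continuous local martingale whose bracket at time $T$ is at most $Tm_n^2$. It therefore tends to zero in probability, uniformly on $[0,T]$. $\square$

**Lemma 4.3.** *For every $K>0$ there is a finite constant $C(K,T)$ such that*

$$
\mathbb E\,e^{2J_\tau(f)}\le C(K,T)
$$

*for all stopping times $\tau\le T$ and all $f\in C(\mathbb R)$ with $|f(z)|\le K+|z|/(32T)$.*

**Proof.** Let $M_s=\int_0^sf(B_r)\,dB_r$ and $m=K+B^*/(32T)$. Since $\langle M\rangle_\tau\le Tm^2$,

$$
e^{2J_\tau(f)}\le e^{-4M_\tau-16\langle M\rangle_\tau}\;e^{4B^*m+16Tm^2}.
$$

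The square of the first factor is an exponential supermartingale evaluated at $\tau$, so its mean is at most $1$. By the Cauchy–Schwarz inequality,

$$
\big(\mathbb E\,e^{2J_\tau(f)}\big)^2\le\mathbb E\exp\Big(32TK^2+10KB^*+\frac{9(B^*)^2}{32T}\Big).
$$

This is finite, because $\mathbb P(B^*>r)\le2e^{-r^2/(2T)}$ and $9/32<1/2$. $\square$

**Proof of Theorem 4.1.** Let $(k_n,V_n,t_n,x_n)\to(k,V,t,x)$. Denote by $p_n,\tau_n$ and $p,\tau$ the corresponding objects (4.3), and fix $T>\sup_nt_n/\lambda$. We have

$$
|p_n(z)-p(z)|\le\Lambda\,|k_n(p_n(z))-k_n(p(z))|=\Lambda\,\big|k_n(x_n)-k(x)+(k-k_n)(p(z))\big| .
$$

So $p_n\to p$ locally uniformly. It follows that $f_n=V_n\circ p_n$ converges locally uniformly to $f=V\circ p$.

We apply Lemma 4.2 twice. For the clock, it gives

$$
\lambda|\tau_n-\tau|\le|J_{\tau_n}(p)-J_\tau(p)|=|J_{\tau_n}(p-p_n)+t_n-t|\longrightarrow0
$$

in probability. For the exponent, using also the continuity of $s\mapsto J_s(f)$, it gives

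$$
J_{\tau_n}(f_n)=J_{\tau_n}(f_n-f)+J_{\tau_n}(f)\longrightarrow J_\tau(f)
$$

in probability. Since $g$ is continuous, the integrands in (4.4) converge in probability.

Next let $\theta=1/(64T\Lambda)$. As $V\in\mathcal V$, there is $K_0$ with $|V(y)|\le K_0+\theta|y|$ for all $y$. For large $n$ we have $\|V_n-V\|\le\theta$. Since $|p_n(z)|\le|x_n|+\Lambda|z|$, for these $n$

$$
|f_n(z)|\le K_0+\theta+2\theta|p_n(z)|\le K+\frac{|z|}{32T},
$$

with $K$ independent of $n$. By Lemma 4.3 and the boundedness of $g$, the integrands are bounded in $L^2(\mathbb P)$. For a constant sequence, this shows that (4.4) is well defined. In general it gives uniform integrability, so

$$
U(k_n,V_n)(t_n,x_n)\longrightarrow U(k,V)(t,x).
$$

Thus (4.4) is jointly continuous in $(k,V,t,x)$. It is then uniformly continuous on compact subsets of $\mathcal K\times\mathcal V\times\mathbb R_+\times\mathbb R$, and so $U(k_n,V_n)\to U(k,V)$ locally uniformly. $\square$

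## 5. Convergence of $u^\varepsilon$ in $C(\mathbb R_+\times\mathbb R)$

We now show that $U$ is the solution map of (1.1). This is the classical Feynman–Kac formula in natural scale. Since the coefficients are only measurable, we verify it directly.

**Proposition 5.1.** *Almost surely, $U(k_\varepsilon,V_\varepsilon)(t,\cdot)=e^{t\mathcal H_\varepsilon}g$ for all $t\ge0$.*

**Proof.** Fix the medium, and write

$$
\alpha=a(\cdot/\varepsilon),\qquad q=\varepsilon^{-1/2}c(\cdot/\varepsilon),\qquad w=U(k_\varepsilon,V_\varepsilon).
$$

Take $\mu>\|q\|_\infty$ and let $f=(\mu-\mathcal H_\varepsilon)^{-1}g$. The functions $f$ and $\alpha f'$ belong to $H^1(\mathbb R)$, so they are bounded, and

$$
\tfrac12(\alpha f')'=(\mu-q)f-g
$$

is bounded too. Hence $f$ and $\alpha f'$ have bounded Lipschitz representatives, which we use.

Fix $x$, and let $p$ be given by (4.3) with $k=k_\varepsilon$. Then $p'=\alpha\circ p$ a.e. Since $p$ is bi-Lipschitz, the chain rule holds a.e. for Lipschitz functions composed with $p$. So $\psi=f\circ p$ has the bounded Lipschitz derivative $\psi'=(\alpha f')\circ p$, and

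$$
\tfrac12\psi''=\big[((\mu-q)f-g)\circ p\big]\,p'\quad\text{a.e.}
$$

Let $D_s=\exp\big(J_s(V_\varepsilon\circ p)-\mu J_s(p)\big)$. By (4.2),

$$
D_s=\exp\int_0^s(q-\mu)(p(B_r))\,p'(B_r)\,dr\le e^{-\lambda(\mu-\|q\|_\infty)s}.
$$

By (I) and the product rule,

$$
d\big(D_s\psi(B_s)\big)=-D_s\,g(p(B_s))\,p'(B_s)\,ds+D_s\psi'(B_s)\,dB_s .
$$

The stochastic integrand is bounded. Take expectations, let $s\to\infty$, and substitute $t=J_s(p)$:

$$
f(x)=\mathbb E\int_0^\infty D_s\,g(p(B_s))\,p'(B_s)\,ds=\int_0^\infty e^{-\mu t}w(t,x)\,dt .
$$

Fubini's theorem applies because the integrand in (4.4) is here bounded by $\|g\|_\infty e^{t\|q\|_\infty}$.

On the other hand, $f=\int_0^\infty e^{-\mu t}e^{t\mathcal H_\varepsilon}g\,dt$ in $L^2(\mathbb R)$. For each $\chi\in C_c(\mathbb R)$, the continuous functions

$$
t\mapsto\int w(t,x)\chi(x)\,dx\qquad\text{and}\qquad t\mapsto(e^{t\mathcal H_\varepsilon}g,\chi)_{L^2}
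$$

therefore have the same Laplace transform for all $\mu>\|q\|_\infty$. Hence they coincide. $\square$

So $U(k_\varepsilon,V_\varepsilon)$ is the continuous version of $u^\varepsilon$. By Proposition 3.1, Theorem 4.1 and the continuous mapping theorem,

$$
u^\varepsilon=U(k_\varepsilon,V_\varepsilon)\ \Rightarrow\ U(k_0,\bar cW)\qquad\text{in }C(\mathbb R_+\times\mathbb R). \tag{5.1}
$$

## 6. The local time formula for the limit $u$

**Proposition 6.1.** *For every $(t,x)\in\mathbb R_+\times\mathbb R$, $U(k_0,\bar cW)(t,x)=u(t,x)$, $P$-a.s.*

**Proof.** For $k=k_0$ we have $p(z)=x+\tilde az$, $\tau=t/\tilde a$ and $p(B_\tau)=x+X_t$. Only the exponents need to be compared.

Let $W^n$ be the linear interpolation of $W$ on the grid $n^{-1}\mathbb Z$. Let $\ell(y)=L_t^{y-x}$, and let $\ell_n$ be the step function obtained by averaging $\ell$ over each cell of the grid. By (4.2) and (2.1),

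$$
J_\tau(W^n\circ p)=\int_0^t(W^n)'(x+X_s)\,ds=\frac1{\tilde a}\int_{\mathbb R}\ell(y)(W^n)'(y)\,dy=\frac1{\tilde a}\int_{\mathbb R}\ell_n(y)\,W(dy). \tag{6.1}
$$

The last integral is a finite sum, and is jointly measurable on $\Sigma\times\Omega$.

The function $\ell$ is $\mathbb P$-a.s. continuous with compact support, so $\ell_n\to\ell$ in $L^2(\mathbb R)$. By the Wiener isometry, the right-hand side of (6.1) converges in $L^2(P)$, $\mathbb P$-a.s. Hence it converges in $P\otimes\mathbb P$-probability, and its limit is the jointly measurable version of $\tilde a^{-1}\int\ell\,dW$. Along a subsequence the convergence holds $P\otimes\mathbb P$-a.s.

For each fixed path of $W$, we have $W^n\to W$ locally uniformly. By Lemma 4.2, the left-hand side of (6.1) converges to $J_\tau(W\circ p)$ in $\mathbb P$-probability. Consequently, for $P$-almost every path of $W$,

$$
J_\tau(\bar cW\circ p)=\frac{\bar c}{\tilde a}\int_{\mathbb R}L_t^{y-x}\,W(dy),\qquad\mathbb P\text{-a.s.}
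$$

Inserting this in (4.4) proves the claim. $\square$

**Proof of Theorem 2.1.** By Theorem 4.1 and Proposition 6.1, $U(k_0,\bar cW)$ is a continuous version of $u$. The required convergence is (5.1). $\square$

**Remark 6.2.** Assumption (A.3) was used only in Section 3, and only in part. The same proof applies if $a$ is ergodic and the mixing coefficient of $c$ alone satisfies $\int_0^\infty\phi(h)\,dh<\infty$.

## References

[1] G. Bal and Y. Gu. Limiting models for equations with large random potential: a review. *Commun. Math. Sci.* **13** (2015) 729–748.

[2] P. Billingsley. *Convergence of Probability Measures*. Wiley, New York, 1968.

[3] N. Bouleau and M. Yor. Sur la variation quadratique des temps locaux de certaines semimartingales. *C. R. Acad. Sci. Paris Sér. I* **292** (1981) 491–494.

[4] H. Föllmer, P. Protter and A. N. Shiryayev. Quadratic covariation and an extension of Itô's formula. *Bernoulli* **1** (1995) 149–169.

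[5] M. I. Gordin. The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* **188** (1969) 739–741.

[6] Y. Gu and G. Bal. Weak convergence approach for parabolic equations with large, highly oscillatory, random potential. *Ann. Inst. H. Poincaré Probab. Statist.* **52** (2016) 261–285.

[7] M. Hairer, É. Pardoux and A. Piatnitski. Random homogenisation of a highly oscillatory singular potential. *Stoch. Partial Differ. Equ. Anal. Comput.* **1** (2013) 571–605.

[8] B. Iftimie, É. Pardoux and A. Piatnitski. Homogenization of a singular random one-dimensional PDE. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 519–543. arXiv:0806.2518.

[9] D. W. Müller. Verteilungs-Invarianzprinzipien für das starke Gesetz der großen Zahl. *Z. Wahrsch. Verw. Gebiete* **10** (1968) 173–192.

[10] É. Pardoux and A. Piatnitski. Homogenization of a singular random one dimensional PDE. *GAKUTO Internat. Ser. Math. Sci. Appl.* **24** (2006) 291–303.

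[11] É. Pardoux and A. Piatnitski. Homogenization of a singular random one-dimensional PDE with time-varying coefficients. *Ann. Probab.* **40** (2012) 1316–1356. arXiv:0912.5277.

[12] D. Revuz and M. Yor. *Continuous Martingales and Brownian Motion*, 3rd edition. Springer, Berlin, 1999.

[13] C. Stone. Limit theorems for random walks, birth and death processes, and diffusion processes. *Illinois J. Math.* **7** (1963) 638–660.
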